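# Real Lê numbers and Lê–Iomdine formulas for critical loci of any dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** We define real Lê numbers for a definable $C^2$ function germ with arbitrary critical locus. They are signed counts of polar half-branches. Each half-branch gives one cell in a cell structure on the suspension of the real Milnor fibre. This evaluates the correction terms in Dutertre's generalization of the Khimshiashvili formula, and it refines that formula to Morse inequalities. We then prove three real Lê–Iomdine theorems with no restriction on the critical locus: a formula valid for every exponent, a real version of Massey's formula with several exponents, and a homotopy version for continuous functions on singular spaces.

## 1. Introduction

"Definable" refers to a fixed o-minimal expansion of the real field, which need not be polynomially bounded. Except in Theorem D, $f:(\mathbb R^n,0)\to(\mathbb R,0)$ is a definable $C^2$ germ with $\nabla f(0)=0$. We write $f_i$ for its partial derivatives, $\Sigma$ for its critical locus, and $s=\dim_0\Sigma$. Its real Milnor fibres are
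$$F^\pm(f)=B_\epsilon\cap f^{-1}(\pm\delta),\qquad 0<\delta\ll\epsilon\ll1 .$$
The symbol $[P]$ is $1$ if the statement $P$ holds and $0$ otherwise.

### 1.1. Known results

For $s=0$, Khimshiashvili [K] proved that $\chi(F^-)=1-\deg_0\nabla f$ and $\chi(F^+)=1-(-1)^n\deg_0\nabla f$. For $s>0$, Dutertre [D2] proved the following.

* If the structure is polynomially bounded, then $\chi(F^\pm)=1-(-1)^n\deg_0\nabla(\pm f-|x|^{2d})$ for large $d$ (Corollary 2.6, building on Szafraniec [Sz]).
* For a generic coordinate $x_1$ (Theorem 4.12),
$$\chi(F^-(f))=1-\lambda^--\gamma^{-,-}=1-\lambda^+-\gamma^{-,+},\tag{1}$$
and similarly for $F^+$. Here $\lambda^\pm$ is the sum of the signs of the Hessian determinant over the half-branches of $\{\pm f_1>0,\ f_2=\dots=f_n=0\}$. The terms $\gamma^{-,\pm}$ are themselves differences of Euler characteristics of fibres of $f$ on slices $\{x_1=\pm a\}$. For $s>0$ they are evaluated only when $s=1$, as sums $\gamma^\pm$ of transversal gradient degrees (Theorem 5.4).
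* If $s=1$, the structure is polynomially bounded and $k$ is large, then (Theorem 5.12)
$$\chi(F^-(f+x_1^k))=\chi(F^-(f))+[k\text{ odd}]\,\gamma^-,\tag{2}$$
and similarly for $F^+$.

These are the strongest real polar and Lê–Iomdine formulas that I know. There are related Euler characteristic formulas for stratified spaces [D1, DM2], for deformations [DM1], and for one-dimensional critical loci [vSW].

Over $\mathbb C$ much more is known. Massey's Lê numbers $\lambda^0,\dots,\lambda^s$ count handles of the Milnor fibre. For $1\ll k_1\ll\dots\ll k_s$ they satisfy
$$\mu(f+z_1^{k_1}+\dots+z_s^{k_s})=\sum_{j=0}^s\lambda^j\prod_{i\le j}(k_i-1),\tag{3}$$
which extends the formula of Iomdine and Lê; see [M]. Homotopical and motivic forms of the complex formula are in [T] and [GLM]. These results are the models for ours.

### 1.2. Real Lê numbers

Fix generic orthonormal coordinates, in the precise sense of Lemma 2. Put
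$$Q=\prod_{i=1}^n[-a_i,a_i],\qquad 0<a_1\ll a_2\ll\dots\ll a_n\ll1 .$$
This box imitates Lê's privileged polydiscs. For a word $\sigma\in\{-,+\}^j$ with $0\le j\le n$, let
$$Q_\sigma=Q\cap\{x_i=\sigma_ia_i\text{ for }i\le j\}.$$
For $j<n$, let $\mathcal B(\sigma)$ be the set of half-branches of the curve
$$\Gamma_\sigma=\{x\in Q_\sigma:\ f_{j+1}<0,\ f_{j+2}=\dots=f_n=0\}$$
that end at a point of $\Sigma$. Along $b\in\mathcal B(\sigma)$, the partial Hessian $H_j=(f_{il})_{i,l>j}$ is invertible (Lemma 4). Let $\operatorname{ind}b$ be its number of negative eigenvalues.

For $j=n$, the set $\mathcal B(\sigma)$ has one element, of index $0$, if the vertex $Q_\sigma$ lies in $\Sigma$. Otherwise it is empty.

The **real Lê numbers** of $f$ in these coordinates are
$$\ell(\sigma)=\sum_{b\in\mathcal B(\sigma)}(-1)^{\operatorname{ind}b}.$$
They do not depend on $a$, and they vanish for $j>s$. For the empty word, $\ell(\emptyset)=\lambda^-$. If $s=1$, then $\ell(\pm)=\gamma^\pm$, since we are counting preimages of a small regular value of the gradient on a slice.

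Write $-^j$ and $+^j$ for the constant words of length $j$. For a sign $\tau$, put
$$\gamma_\tau=\sum_{j=1}^{s}\ell(\tau,-^{j-1}).$$

### 1.3. New results

**Theorem A (cell structure).** *The suspension of $F^-(f)$ is homotopy equivalent to a CW complex consisting of a base point and one cell of dimension $\operatorname{ind}b$ for each $b\in\mathcal B(-^j)$, $0\le j\le s$. The same holds for $F^+(f)$, with one cell of dimension $n-j-\operatorname{ind}b$ for each $b\in\mathcal B(+^j)$. In particular,*
$$\chi(F^-(f))=1-\sum_{j=0}^s\ell(-^j),\qquad \chi(F^+(f))=1-\sum_{j=0}^s(-1)^{n-j}\ell(+^j).$$

The suspension of the empty set is $S^0$. The theorem gives the strong Morse inequalities
$$\sum_{j=0}^s\ \sum_{b\in\mathcal B(-^j)}z^{\operatorname{ind}b}=\sum_{q\ge0}\operatorname{rank}\widetilde H_{q-1}(F^-(f))\,z^q+(1+z)R(z),$$
where $R$ has nonnegative integer coefficients.

Next, let $\mathcal P$ be the set of half-branches at $0$ of the polar curve $\{f_1\ne0,\ f_2=\dots=f_n=0\}$. Let $\theta(b)$ be the index of $H_1$ along $b\in\mathcal P$. For a definable germ $\varphi$ of one variable, let $T(\varphi)$ be the set of signs $\tau$ such that $\varphi(\tau u)<0$ for small $u>0$.

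**Theorem B (every exponent).** *Let $\varphi:(\mathbb R,0)\to(\mathbb R,0)$ be any continuous definable germ, and let $h=f+\varphi(x_1)$. Then*
$$\chi(F^-(h))-\chi(F^-(f))=\sum_{\tau\in T(\varphi)}\gamma_\tau+\sum_{b\in\mathcal P}(-1)^{\theta(b)}\big([h<0\text{ on }b]-[f<0\text{ on }b]\big).$$

Both (1) and (2) are special cases. The choices $\varphi(u)=\pm u$ give (1), with $\gamma^{-,\pm}$ evaluated as $\gamma_\pm$ for every $s$ (see §5). The last sum vanishes whenever $|\varphi(x_1)|<|f|$ on the polar curve, which gives (2) for every $s$. Formulas for $F^+$ follow on replacing $(f,\varphi)$ by $(-f,-\varphi)$.

We say that a statement holds for *sufficiently flat* $\varphi$ if there is a positive definable germ $\omega$ at $0^+$ such that it holds whenever $|\varphi(u)|<\omega(|u|)$ for all small $u\neq0$. In a polynomially bounded structure, $\pm u^k$ is sufficiently flat for all large $k$.

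**Theorem C (several exponents).** *Let $\varphi_1,\dots,\varphi_s:(\mathbb R,0)\to(\mathbb R,0)$ be definable $C^2$ germs vanishing only at $0$. Suppose that each $\varphi_i$ is sufficiently flat in terms of $f,\varphi_1,\dots,\varphi_{i-1}$. Then $h=f+\sum_{i\le s}\varphi_i(x_i)$ has an isolated critical point at $0$, and*
$$\deg_0\nabla h=\sum_{j=0}^s\ \sum_{\sigma\in\{-,+\}^j}\ell(\sigma)\prod_{i\le j}w_i(\sigma_i),$$
*where $w_i(\tau)=-\tau\,[\varphi_i'(\tau u)<0\text{ for small }u>0]$.*

In particular, in a polynomially bounded structure and for $1\ll k_1\ll\dots\ll k_s$,
$$\deg_0\nabla(f+x_1^{k_1}+\dots+x_s^{k_s})=\sum_{j=0}^s\ell(-^j)\prod_{i\le j}[k_i\text{ even}].$$
This is (3), with the complex degree of $u\mapsto u^{k-1}$ replaced by its real degree. Khimshiashvili's formula then gives $\chi(F^\pm(h))$.

The last theorem determines the homotopy type. It needs neither smoothness nor genericity.

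**Theorem D (homotopy type).** *Let $X\subset\mathbb R^n$ be closed and definable, with $0\in X$. Let $f,g:(X,0)\to(\mathbb R,0)$ be continuous and definable, and take Milnor fibres in $X$. For every sufficiently flat continuous definable $\varphi:(\mathbb R,0)\to(\mathbb R,0)$, the function $h=f+\varphi\circ g$ satisfies*
$$F^-(h)\ \simeq\ X\cap S_\epsilon\cap\big(\{f<0\}\cup\{f=0,\ \varphi\circ g<0\}\big)$$
*for small $\epsilon$. Moreover, put $Y_\tau=X\cap B_\epsilon\cap\{g=\tau a\}$ with $0<a\ll\epsilon\ll1$. There is a long exact sequence*
$$\cdots\to H_q(F^-(f))\to H_q(F^-(h))\to\bigoplus_{\tau\in T(\varphi)}H_q\big(Y_\tau\cap\{f\le0\},\,Y_\tau\cap\{f<0\}\big)\to H_{q-1}(F^-(f))\to\cdots$$

For example, $F^-(h)\simeq F^-(f)$ if $\varphi\ge0$. The case $g=|x|^2$, $\varphi=-u^d$ is Szafraniec's construction.

## 2. Preliminaries

We use the standard o-minimal tools from [vdD]: monotonicity, cell decomposition, definable choice, dimension theory, triangulation and Hardt triviality. We also use the definable Sard theorem: the set of critical values of a definable $C^1$ map has smaller dimension than the target.

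Two consequences of triangulation and triviality will be needed (see also [Du]).

* A closed definable subset of a definable set is a strong deformation retract of an open neighbourhood.
* If $G$ is continuous and definable on a compact set, then $\{G\le0\}\subset\{G\le\delta\}$ and $\{G\le-\delta\}\subset\{G<0\}$ are homotopy equivalences for small $\delta>0$.

**Small parameters.** "For $0<u_1\ll\dots\ll u_r\ll1$" means: for every small enough $u_r$, for every $u_{r-1}$ small enough in terms of $u_r$, and so on. Finitely many such conditions can be imposed together.

In any finite definable partition of $\mathbb R^r$, one piece contains a cell
$$\{0<u_r<c_r,\quad 0<u_i<c_i(u_{i+1},\dots,u_r)\text{ for }i<r\},$$
where the $c_i$ are positive, continuous and definable. So for $0<u_1\ll\dots\ll u_r\ll1$:

* a given definable set of dimension less than $r$ is avoided;
* a given integer-valued definable function is constant;
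* the members of a given definable family have constant homeomorphism type.

Such a cell contains a definable curve germ $u(\epsilon)$ whose components are germs of increasing definable homeomorphisms of $[0,\infty)$. To see this, take $u_r=\epsilon$ and $u_i=\min(\epsilon,c_i/2)$, and apply monotonicity.

**Lemma 1.** *Let $X\ni0$ be compact and definable, and let $A\subset X$ be definable. Let $\rho:X\to[0,\infty)$ be continuous and definable, with $\rho^{-1}(0)=\{0\}$. For small $\epsilon$, the homotopy type $\operatorname{Loc}(A)$ of $A\cap\{\rho\le\epsilon\}$ is independent of $\epsilon$ and $\rho$. Moreover:*

1. *$A\cap Q\simeq\operatorname{Loc}(A)$ for $0<a_1\ll\dots\ll a_n\ll1$.*
2. *$F^-(h)\simeq\operatorname{Loc}(\{h<0\})$ for every continuous definable $h:(X,0)\to(\mathbb R,0)$.*

*Proof.* This is Durfee's argument [Du]. By triviality of $\rho|_A$, the inclusions between the sets $A\cap\{\rho\le\epsilon\}$ are homotopy equivalences for small $\epsilon>0$. The families defined by two functions $\rho$ can be interleaved as $A_1\subset A_1'\subset A_2\subset A_2'$. Both $A_1\subset A_2$ and $A_1'\subset A_2'$ are equivalences, so $A_1'\subset A_2$ is one too.

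For item 1, let $a$ move along a curve $a(\epsilon)$ as above, and take $\rho=\max_i a_i^{-1}(|x_i|)$.

For item 2, triviality gives $F^-(h)\simeq B_\epsilon\cap\{-\delta\le h<0\}$. Let $\delta$ move along a curve $\delta(\epsilon)$, and take $\rho=\max(|x|,\delta^{-1}(|h|))$. ∎

By the local conic structure, $\operatorname{Loc}(A)$ is contractible if $A$ is closed and contains $0$. If $0\notin A$, it is the homotopy type of $A\cap S_\epsilon$.

**Morse theory on a box** ([JJT, Chapter 3]; see also [GM]). Let $G$ be $C^2$ near $Q$, and put $I(x)=\{i:|x_i|=a_i\}$. A point $x\in Q$ is *critical on $Q$* if $G_i(x)=0$ for all $i\notin I(x)$. It is *nondegenerate* if, in addition, $(G_{il})_{i,l\notin I(x)}$ is invertible and $G_i(x)\ne0$ for all $i\in I(x)$. Its index is the index of that matrix.

Suppose that $y<y'$ are not critical values and that all critical points between these levels are nondegenerate. Then, up to homotopy, $Q\cap\{G\le y'\}$ is obtained from $Q\cap\{G\le y\}$ by attaching cells. There is one cell for each of these critical points at which all inward normal derivatives are positive, and its dimension is the index.

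A sublevel set at a noncritical value keeps its homeomorphism type under $C^2$-small perturbations of $G$. This also reduces the preceding statement to the case of smooth $G$.

## 3. Generic coordinates

Represent $f$ on a small open ball $U$ in which $\dim\Sigma=s$ and $\Sigma\subset f^{-1}(0)$. Take the closure, in $U\times S^{n-1}$, of the graph of $\nabla f/|\nabla f|$ over $U\setminus\Sigma$. Let $E$ be the part of this closure that lies over $f^{-1}(0)$.

The set $E$ is closed and $\dim E\le n-1$. Indeed, over $\Sigma$ it lies in the frontier of the graph, and elsewhere it is a graph over a hypersurface.

For an orthonormal frame $(e_1,\dots,e_n)$, put $V_m=\operatorname{span}(e_1,\dots,e_m)$ and $V_0=0$.

**Lemma 2.** *For every frame outside a definable subset of $O(n)$ of positive codimension, the following hold after shrinking $U$.*

* **(G1)** *For $1\le m\le n$, there is no $(p,\xi)\in E$ with $0\neq p\in V_{m-1}^\perp$ and $\xi\in V_m$.*
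* **(G2)** *For $1\le m<n$, zero is a regular value of $(f_{m+1},\dots,f_n)$ on $U\setminus\Sigma$.*
* **(G3)** *$\Sigma\cap V_s^\perp=\{0\}$.*

*We call such coordinates generic.*

*Proof.* (G1) Fix $p\ne0$ and a unit vector $\xi$. The condition $V_{m-1}\subset p^\perp$ has codimension $m-1$. The condition $\xi\in V_m$ adds codimension at least $n-m$, as we check in two cases.

* If $\xi\notin V_{m-1}$, it determines the point $V_m/V_{m-1}$ of a projective space of dimension $n-m$.
* The condition $\xi\in V_{m-1}$ is either impossible or of codimension $n-m$ in the Grassmannian of $(m-1)$-planes of $p^\perp$.

The total codimension is thus at least $n-1\ge\dim E$. So the set of triples $(p,\xi,\text{frame})$ violating (G1) has dimension at most $\dim O(n)$. Outside a set of frames of positive codimension, only finitely many $p$ occur. Shrink $U$ to exclude them.

(G3) Use the same count. For $p\ne0$, the condition $V_s\subset p^\perp$ has codimension at least $s=\dim\Sigma$.

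(G2) Consider the map $(x,\text{frame})\mapsto(\langle\nabla f(x),e_i\rangle)_{i>m}$ on $(U\setminus\Sigma)\times O(n)$. At a zero, $\nabla f(x)$ is a nonzero vector of $V_m$. For $i>m$, rotating the frame in the plane of $e_i$ and $\nabla f(x)$ changes only the $i$-th component, and does so at nonzero speed. Hence the map is a submersion along its zero set. Apply Sard's theorem to the projection of that zero set to $O(n)$. ∎

From now on the coordinates are generic. Let $W_m=Q\cap\{|x_m|=a_m\}$. The following inequality controls all boundary effects. A maximum over the empty set is $0$.

**Lemma 3.** *For $0<a_1\ll\dots\ll a_n\ll1$ there is $c>0$ such that, for every $m$,*
$$c\,|\nabla f(x)|\le\max_{i>m}|f_i(x)|\qquad\text{whenever }x\in W_m\text{ and }|f(x)|\le c.\tag{$*$}$$
*For $m\ge2$, the same constant remains valid when $a_1$ is decreased. Also, $\Sigma\cap W_m=\emptyset$ for $m>s$.*

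*Proof.* Fix $a_m,\dots,a_n$. As $a_1,\dots,a_{m-1}\to0$, the wall $W_m$ shrinks to a compact subset of $V_{m-1}^\perp\setminus\{0\}$. Since $E$ is closed, (G1) shows that for small $a_1,\dots,a_{m-1}$ no $(p,\xi)\in E$ has $p\in W_m$ and $\xi\in V_m$. In the same way, (G3) gives the last assertion.

Suppose that $(*)$ fails for every $c$. Then there is a sequence in $W_m\setminus\Sigma$ along which $f\to0$ and $f_i/|\nabla f|\to0$ for all $i>m$. A subsequence converges to a pair $(p,\xi)$ of the kind just excluded.

Finally, for $m\ge2$, decreasing $a_1$ only shrinks $W_m$. ∎

Put $P=Q\cap\{|f|\le c\}$. Applying $(*)$ with $m=\max I(x)$ at boundary points shows:
$$\text{every critical point of $f$ on the box $Q$ that lies in $P$ belongs to $\Sigma$.}\tag{4}$$

**Lemma 4.** *Let $\sigma$ have length $j$. The set $\mathcal B(\sigma)$ is finite, and it is empty if $j>s$. For $j<n$, the matrix $H_j$ is invertible along each $b\in\mathcal B(\sigma)$. The number of elements of each index is constant for $0<a_1\ll\dots\ll a_n\ll1$.*

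*Proof.* If $j>s$, the point $(\sigma_ia_i)_{i\le j}$ avoids the projection of $\Sigma$ to $\mathbb R^j$. Hence $Q_\sigma\cap\Sigma=\emptyset$.

Let $j<n$. By (G2), the set $\{f_{j+2}=\dots=f_n=0\}\setminus\Sigma$ is a $C^1$ manifold of dimension $j+1$, or is empty. By Sard's theorem, $(\sigma_ia_i)_{i\le j}$ is a regular value of $(x_1,\dots,x_j)$ on it. So $\Gamma_\sigma$ lies in a definable $C^1$ curve along which
$$dx_1,\dots,dx_j,\ df_{j+2},\dots,df_n$$
are independent. Since $\Gamma_\sigma$ is disjoint from $\Sigma$ and has finite frontier, only finitely many of its half-branches end on $\Sigma$.

Along such a half-branch, $f_{j+1}$ is negative and tends to $0$. By monotonicity its derivative along the half-branch is nonzero near the endpoint. Hence $dx_1,\dots,dx_j,df_{j+1},\dots,df_n$ are independent there, which means that $\det H_j\ne0$.

The numbers in the last assertion are integer-valued definable functions of $a$, so they are constant. ∎

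## 4. Proof of Theorem A

Fix $a$ and $c$ as above, and fix a small $\delta\in(0,c/2)$. We use the linear perturbation
$$G=f+t_1x_1+\dots+t_nx_n,\qquad 0<t_n\ll\dots\ll t_1\ll\delta .$$
The $t_i$ are ordered in the opposite way to the $a_i$.

**Lemma 5.** *The critical points of $G$ on $Q$ that lie in $P$ are in bijection with $\bigsqcup_\sigma\mathcal B(\sigma)$. Let $x_b$ correspond to $b\in\mathcal B(\sigma)$, where $\sigma$ has length $j$. Then $x_b$ lies in the relative interior of $Q_\sigma$ and is nondegenerate of index $\operatorname{ind}b$. Moreover,*
$$|f(x_b)|<\delta/2,\qquad |f_i(x_b)|<t_i\quad\text{for }i\le j .$$

*Proof.* Let $x\in P$ be critical. We first show that $I(x)$ is an initial segment of $\{1,\dots,n\}$. If it is not, there is $l\notin I(x)$ with $l<m=\max I(x)$. Then $f_l(x)=-t_l$, and $f_i(x)=-t_i$ for $i>m$. By $(*)$,
$$c\,t_l\le\max_{i>m}t_i,$$
which contradicts the choice of $t$. So $x$ lies in the relative interior of some $Q_\sigma$.

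If $\sigma$ has length $n$, then by (4) the vertex $Q_\sigma$ lies in $P$ exactly when it lies in $\Sigma$. All assertions are then clear.

Let $\sigma$ have length $j<n$. For $\nu>0$, consider the system
$$(f_{j+1},\dots,f_n)=(-\nu,0,\dots,0)\tag{5}$$
on the compact set $Q_\sigma\cap P$. Its solutions lie on $\Gamma_\sigma$. None lies on a wall $W_m$ with $m>j$, because $(*)$ would force $\nabla f=0$ there. So all solutions are in the relative interior of $Q_\sigma$.

As $\nu\to0$, solutions can accumulate only at points where $f_{j+1}=\dots=f_n=0$. By (4), these points belong to $\Sigma$. Hence for small $\nu$ there is exactly one solution on each $b\in\mathcal B(\sigma)$, and there are no others.

These solutions tend to the endpoints of their half-branches, where $f=0$ and $\nabla f=0$. So, with $\delta,t_1,\dots,t_j$ fixed and $\nu$ small, they satisfy the stated inequalities. At each of them $H_j$ is invertible of index $\operatorname{ind}b$.

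Now take $\nu=t_{j+1}$. By the inverse function theorem and compactness, the number of solutions and all these properties persist when the right side of (5) is replaced by $(-t_{j+1},\dots,-t_n)$, with $t_{j+2},\dots,t_n$ small. The new solutions are exactly the critical points of $G$ in $P$ that lie in the relative interior of $Q_\sigma$. They are nondegenerate because $G_i=f_i+t_i>0$ for $i\le j$. ∎

By (4), the levels $\pm\delta$ are not critical for $f$ on $Q$. Since $t$ is small, §2 gives
$$Q\cap\{G\le-\delta\}\cong Q\cap\{f\le-\delta\}\simeq Q\cap\{f<0\}\simeq F^-(f),$$
$$Q\cap\{G\le\delta\}\cong Q\cap\{f\le\delta\}\simeq Q\cap\{f\le0\}\simeq\text{point}.$$
We may assume that $|G-f|<\delta/2$ on $Q$. The critical points of $G$ with $|G|\le\delta$ are then exactly the points $x_b$.

At $x_b$, the inward normal derivatives are $-\sigma_iG_i(x_b)$ for $i\le j$. They are all positive exactly when $\sigma=-^j$. So the contractible space $Q\cap\{G\le\delta\}$ is obtained, up to homotopy, from $Q\cap\{G\le-\delta\}$ by attaching one cell of dimension $\operatorname{ind}b$ for each $b\in\bigsqcup_j\mathcal B(-^j)$.

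If $A\subset C$ is a cofibration and $C$ is contractible, then $C/A$ is homotopy equivalent to the suspension of $A$. This proves the assertion for $F^-$.

For $F^+$, apply the same argument to $-G$. The contributing words are now $+^j$, and the indices are $n-j-\operatorname{ind}b$. ∎

The same Morse argument applies on the facet $Q_\tau$, for a sign $\tau$. There the first coordinate imposes no sign condition, so the contributing words are $(\tau,-^{j-1})$. We obtain
$$\chi(Q_\tau\cap\{f\le\delta\})-\chi(Q_\tau\cap\{f\le-\delta\})=\gamma_\tau .\tag{6}$$

## 5. Proof of Theorem B

By (G1) with $m=1$, the function $f$ does not vanish on any $b\in\mathcal P$. Along $b$ we have $df=f_1\,dx_1$, so $x_1$ is not constant on $b$. Hence $dx_1\ne0$ along $b$ near $0$. Together with (G2), this shows that $H_1$ is invertible along $b$. Thus $\theta(b)$ is well defined.

Take $0<a_1\ll\dots\ll a_n\ll1$, small also in terms of $\varphi$. Put
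$$A=Q\cap\{h<0\},\qquad A_\tau=A\cap\{\tau x_1\ge0\},\qquad A_0=Q\cap\{x_1=0,\ f<0\}.$$
By Lemma 1, $A\simeq F^-(h)$. Also $A=A_+\cup A_-$ and $A_0=A_+\cap A_-$.

Both $A_\tau$ and $A_\tau\setminus A_0$ are open subsets of a half-box. They are topological manifolds with boundary and have the same interior, so they are homotopy equivalent. For small $a_1$, triviality of $x_1$ gives
$$A_\tau\setminus A_0\simeq A\cap Q_\tau=Q_\tau\cap\{f<-\varphi(\tau a_1)\}.$$
Write $\chi_\tau(y)=\chi(Q_\tau\cap\{f<y\})$. The Mayer–Vietoris sequence gives
$$\chi(F^-(h))=\sum_{\tau=\pm}\chi_\tau(-\varphi(\tau a_1))-\chi(A_0).$$
The set $A_0$ does not depend on $\varphi$. Subtracting the case $\varphi=0$ yields
$$\chi(F^-(h))-\chi(F^-(f))=\sum_{\tau=\pm}\big(\chi_\tau(-\varphi(\tau a_1))-\chi_\tau(0)\big).\tag{7}$$

Let $c'$ be a constant for which $(*)$ holds for all $m\ge2$ and all small $a_1$. By $(*)$, a critical point of $f$ on the box $Q_\tau$ with $0<|f|\le c'$ lies in the relative interior of $Q_\tau$. It therefore lies on the polar curve.

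Let $\mathcal P_\tau$ be the set of $b\in\mathcal P$ on which $\tau x_1>0$. For small $a_1$, the polar curve meets $Q_\tau$ in exactly one point $p_b$ for each $b\in\mathcal P_\tau$. We may also assume that $0<|f(p_b)|<c'$ and $|\varphi(\pm a_1)|<c'$. Each $p_b$ is a nondegenerate interior critical point of $f|_{Q_\tau}$, of index $\theta(b)$.

Morse theory at these points, and (6) at the level $0$, give for $|y|<c'$
$$\chi_\tau(y)-\chi_\tau(0)=[y>0]\,\gamma_\tau+\sum_{b\in\mathcal P_\tau}(-1)^{\theta(b)}\big([f(p_b)<y]-[f(p_b)<0]\big).$$
Put $y=-\varphi(\tau a_1)$ and substitute in (7). ∎

**Recovering (1).** Take $\varphi(u)=u$. Then $h$ is a submersion at $0$, so $\chi(F^-(h))=1$. Along $b\in\mathcal P$, the relation $df=f_1dx_1$ gives $f=o(x_1)$ and $\operatorname{sign}f=\operatorname{sign}(x_1f_1)$. So the last sum in Theorem B equals
$$\sum_{x_1<0,\ f_1<0}(-1)^{\theta(b)}-\sum_{x_1>0,\ f_1<0}(-1)^{\theta(b)} .$$
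The Schur complement $\det H_0/\det H_1$ is the derivative $df_1/dx_1$ along $b$, which has the sign of $x_1f_1$. Hence this expression is $\lambda^-$, and
$$\chi(F^-(f))=1-\lambda^--\gamma_-.$$
In the same way, $\varphi(u)=-u$ gives $\chi(F^-(f))=1-\lambda^+-\gamma_+$.

## 6. Proof of Theorem C

**Step 1: vector fields with no zero on $\partial Q$.** Fix $a$ and $c$. The compact set
$$(Q\cap\{|f|\ge c\})\cup\bigcup_{m>s}W_m$$
is disjoint from $\Sigma$. Choose $\eta>0$ such that $|\nabla f|>\eta$ on it.

Call a continuous field $\psi(y)=(\psi_1(y_1),\dots,\psi_n(y_n))$ on $Q$ *graded* if, in the supremum norm,
$$\|\psi_i\|\le\eta/n\ \text{ for all }i,\qquad c\,|\psi_m(\pm a_m)|>\max_{i>m}\|\psi_i\|\ \text{ for }m\le s.$$
Let $r(y)=(r_1(y_1),\dots,r_n(y_n))$, where each $r_i$ is a continuous self-map of $[-a_i,a_i]$ that fixes the endpoints. We claim that for graded $\psi$, the field
$$v=(\nabla f)\circ r+\psi$$
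has no zero on $\partial Q$.

Suppose that $v(y)=0$, and put $x=r(y)$. Then $|\nabla f(x)|\le\eta$. So $x\in P$, and $x\notin W_m$ for $m>s$. If $y\in W_m$, then $x\in W_m$, and hence $m\le s$. Now $(*)$ gives
$$c\,|\psi_m(y_m)|=c\,|f_m(x)|\le\max_{i>m}|f_i(x)|\le\max_{i>m}\|\psi_i\|,$$
a contradiction. This proves the claim.

Prescribe the signs of the numbers $\psi_m(\pm a_m)$ for $m\le s$. The pairs $(r,\psi)$ with $\psi$ graded and with these signs form a convex set. So $\deg(v,Q)$ depends only on these $2s$ signs.

**Step 2: computing the degree.** We choose a convenient pair, using a device similar to the normal maps of optimization theory [R].

Let $r_i(u)$ be the point of $[-a_i,a_i]$ nearest to $2u$. Take $t$ as in Lemma 5, also small in terms of $\eta$. For $i>s$, put $\psi_i=t_i$. For $i\le s$, let $\psi_i$ equal $t_i$ on $[-a_i/2,a_i/2]$ and be affine on each of the two remaining intervals. Its value at each endpoint is $t_i$ or $-t_i$, according to the prescribed sign. This field is graded.

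Let $v(y)=0$ and $x=r(y)$. For $i\notin I(x)$ we have $|y_i|<a_i/2$, and so $f_i(x)+t_i=0$. By Lemma 5, $x=x_b$ for some $b\in\mathcal B(\sigma)$, where $\sigma$ has length $j\le s$.

Conversely, fix such a $b$. A zero $y$ over $x_b$ must satisfy $y_i=(x_b)_i/2$ for $i>j$. For $i\le j$, the coordinate $y_i$ must lie in the outer interval on the side $\sigma_i$ and solve
$$\psi_i(y_i)=-f_i(x_b)\in(-t_i,t_i).$$
This equation has no solution if $\psi_i(\sigma_ia_i)>0$. Otherwise it has exactly one. That solution is interior to the interval, and the slope of $\psi_i$ there has sign $-\sigma_i$.

Near such a zero, $r_i$ is constant for $i\le j$. The Jacobian matrix of $v$ is therefore block triangular, with diagonal blocks $\operatorname{diag}(\psi_i')_{i\le j}$ and $2H_j(x_b)$. Summing the signs of the determinants gives
$$\deg(v,Q)=\sum_{j=0}^s\ \sum_{\sigma\in\{-,+\}^j}\ell(\sigma)\prod_{i\le j}\big(-\sigma_i\,[\psi_i(\sigma_ia_i)<0]\big).\tag{8}$$

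**Step 3: flatness.** Choose a definable curve $a(\epsilon)$ as in §2, inside a cell on which the conclusions of Lemmas 3 and 4 hold. Choose $c(\epsilon)$ and $\eta(\epsilon)$ definably.

Put $\psi_i=\varphi_i'$ for $i\le s$ and $\psi_i=0$ for $i>s$, so that $\nabla h=\nabla f+\psi$. By monotonicity, $\varphi_i'(u)\ne0$ for small $u\ne0$. The field $\psi$ is graded on the box with sides $a(\epsilon)$ provided that, for each $i\le s$,
$$\sup_{|u|\le a_i(\epsilon)}|\varphi_i'(u)|<\min\Big(\{\eta(\epsilon)/n\}\cup\{c(\epsilon)\,|\varphi_m'(\pm a_m(\epsilon))|:m<i\}\Big).\tag{9}$$
The right side can be written as $\omega_i(a_i(\epsilon))$. Here $\omega_i$ is a positive definable germ, chosen in terms of $f,\varphi_1,\dots,\varphi_{i-1}$ only.

By flatness we may assume that $\varphi_i'(0)=0$. Then $|\varphi_i'|$ increases with $|u|$ on each side of $0$, so $|\varphi_i'(u)|\le|\varphi_i(2u)/u|$ for small $u\neq0$. Therefore (9) holds for all small $\epsilon$ as soon as
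$$|\varphi_i(u)|<\tfrac12|u|\,\omega_i(|u|/2)\qquad\text{for small }u\ne0.$$
This is a flatness condition of the required form.

Apply Step 1 with $r$ the identity. For all small $\epsilon$, the gradient $\nabla h$ has no zero on the boundary of the box. These boundaries fill a punctured neighbourhood of $0$, so $0$ is an isolated critical point of $h$. Its degree is given by (8), which is the stated formula. ∎

## 7. Proof of Theorem D

**Step 1: the flatness bound.** Apply Hardt triviality to the map $(x,\epsilon)\mapsto(f(x),g(x),\epsilon)$ on $\{x\in X,\ |x|\le\epsilon\}$. We obtain $\epsilon_0>0$ and positive continuous definable functions $\alpha,\beta$ such that this map is trivial over each of the four sets
$$\{(u,v,\epsilon):\ 0<\epsilon<\epsilon_0,\ \ 0<\pm v<\alpha(\epsilon),\ \ 0<\pm u<\beta(|v|,\epsilon)\}.$$
Decrease $\alpha$ and $\epsilon_0$ so that $(x,\epsilon)\mapsto(g(x),\epsilon)$ is also trivial, compatibly with the sign of $f$, over each of the two sets $\{0<\epsilon<\epsilon_0,\ 0<\pm v<\alpha(\epsilon)\}$.

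Choose $\epsilon_1\in(0,\epsilon_0)$ and an increasing definable homeomorphism $a$ of $[0,\infty)$ with $a<\alpha$ on $(0,\epsilon_1]$. For small $v>0$, put
$$\omega(v)=\min\Big(v,\ \min_{a^{-1}(v)\le\epsilon\le\epsilon_1}\beta(v,\epsilon)\Big).$$
This function is positive and definable, hence continuous for small $v>0$. It tends to $0$ with $v$. For *every* $\epsilon\le\epsilon_1$, the map $\pi=(f,g)$ on $X\cap B_\epsilon$ is trivial over each of the four regions
$$\{0<\pm v\le a(\epsilon),\quad 0<\pm u<\omega(|v|)\}.\tag{10}$$

Let $|\varphi(v)|<\omega(|v|)$ for small $v\ne0$. Put
$$J_\tau=\{0<\tau v\le a(\epsilon)\},\qquad N=X\cap B_\epsilon\cap\{|g|\le a(\epsilon)\}.$$
Take $\epsilon$ so small that on each $J_\tau$ the bound on $\varphi$ holds, $\omega(|v|)$ is continuous, and $\varphi$ is positive, negative or identically zero. All sets below are taken inside the compact set $N$. Define
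$$L=\{f<0\}\cup\{f=0,\ \varphi(g)<0\},\qquad D=\{f<0\}\cup\{h<0\}.$$

Apply Lemma 1 with $\rho=\max(|x|,a^{-1}(|g|))$. For small $\epsilon$ it shows that $\{h<0\}\simeq F^-(h)$ and $\{f<0\}\simeq F^-(f)$, and that $L$ is homotopy equivalent to the link in the statement. So it suffices to show that both inclusions
$$\{h<0\}\subset D\supset L$$
are homotopy equivalences. Note that $D$ contains no point where $f=g=0$.

**Step 2: the inclusion $\{h<0\}\subset D$.** These sets differ only over the intervals $J_\tau$ on which $\varphi>0$. On such an interval put $\kappa(v)=(\varphi(v)+\omega(|v|))/2$, and let
$$Z=\{g\in J_\tau,\ -\kappa(g)\le f<0\}.$$
The set $Z$ is closed in $D$. Indeed, a limit point outside $Z$ has $f=0$ and $\varphi(g)\ge0$, so it is not in $D$. Also, $Z\setminus\{f=-\kappa(g)\}$ is open in $D$.

For each $v\in J_\tau$, compress the interval $[-\kappa(v),0)$ linearly onto $[-\kappa(v),-\varphi(v))$, keeping its left end fixed. Lift this homotopy to $Z$ using the trivialization over (10), and extend it by the identity outside $Z$. By the two properties of $Z$, the extension is continuous.

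The homotopy preserves $g$ and never increases $f$, so it preserves $\{h<0\}$. Performed on all such intervals, it moves $D$ into $\{h<0\}$. Hence the inclusion is a homotopy equivalence.

**Step 3: the inclusion $L\subset D$.** We have $L=D\cap\{f\le0\}$, so $L$ is closed in $D$. The two sets differ only over the intervals $J_\tau$ on which $\varphi<0$. On such an interval put
$$Z=\{g\in J_\tau,\ 0\le f<-\varphi(g)\},\qquad Z_0=Z\cap\{f=0\}=Z\cap L .$$
Again $Z$ is closed in $D$. It is therefore enough to construct a strong deformation retraction of $Z$ onto $Z_0$.

Let $O$ be an open neighbourhood of $Z_0$ in $Z$ that strongly deformation retracts onto $Z_0$. Since $Z$ is open in $\{f\ge0\}$, the set $\pi(\{f\ge0\}\setminus O)$ is compact. It is disjoint from $\{0\}\times J_\tau$. So there is a continuous function $\kappa$ on $J_\tau$ such that
$$0<\kappa<-\varphi\qquad\text{and}\qquad Z\cap\{f\le\kappa(g)\}\subset O.$$

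For each $v\in J_\tau$, keep $[0,\kappa(v)/2]$ fixed and compress $[\kappa(v)/2,-\varphi(v))$ linearly onto $[\kappa(v)/2,\kappa(v))$. By triviality over (10), this lifts to a homotopy of $Z$ that is stationary near $Z_0$ and ends in $O$. Follow it by the retraction of $O$ onto $Z_0$. This proves the homotopy equivalence in Theorem D.

**Step 4: the exact sequence.** The set $L$ is the union of the two relatively open sets
$$\{f<0\}\qquad\text{and}\qquad\bigsqcup_{\tau\in T(\varphi)}\{f\le0,\ g\in J_\tau\}.$$
Excision and the triviality of $g$ over $J_\tau$ give
$$H_q(L,\{f<0\})\cong\bigoplus_{\tau\in T(\varphi)}H_q\big(Y_\tau\cap\{f\le0\},\,Y_\tau\cap\{f<0\}\big).$$
The required sequence is that of the pair $(L,\{f<0\})$. ∎

## 8. Two examples

**Normal crossings.** Let $f=y_1\cdots y_n$ with $n\ge2$, so that $s=n-2$. Take generic coordinates $x$ and a word $\sigma$ of length $j\le s$. Put $d=n-j$.

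On $Q_\sigma$, the zero set of $f$ is an arrangement of $n$ hyperplanes in general position, with $\binom nd$ vertices. Polar half-branches can end only at vertices, because $x_{j+1}$ is nonconstant on every flat of positive dimension.

Near a vertex $p$, write $f=z_1\cdots z_d$ in local coordinates on the slice, and put $u=x_{j+1}-x_{j+1}(p)$. The polar curve is given by equality of the $d$ functions $z_i\,\partial u/\partial z_i$. It is smooth at $p$, and $f\sim Cu^d$ along it, with $C\neq0$.

Since $\log|f|$ is strictly concave on each chamber, a half-branch with $f_{j+1}<0$ has index $1$ if $u>0$, and index $d-1$ if $u<0$. For even $d$, exactly one half-branch at $p$ has $f_{j+1}<0$, and its index is odd. For odd $d$, both or neither do, and the total contribution is zero. Hence
$$\ell(\sigma)=-[n-j\text{ even}]\binom nj .$$
Theorem A gives
$$\chi(F^-(f))=1+\sum_{d\ge2,\ d\text{ even}}\binom nd=2^{n-1}.$$
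This agrees with the number of orthants on which $f<0$.

**Powers are not always flat enough.** Let $n=1$ and $f=-e^{-1/x^2}$, which is definable in the real exponential field. Then $F^-(f)$ consists of two points, but $F^-(f+x^k)$ is empty for every even $k$. So "sufficiently flat" in Theorem D cannot be replaced by "a large power" in general. Theorem B still applies: each of the two polar half-branches contributes $-1$.
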